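\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}

\title[Sharp finiteness bounds for local cohomology]
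{Sharp finiteness bounds for associated primes and supports
of local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be an ideal of an arbitrary Noetherian ring and $M$ a finitely
generated module. Bahmanpour and Quy proved that $H^i_I(M)$ has only
finitely many associated primes $\p$ with $\hgt(\p/I)\le 1$ or
$\hgt\p\le i$. We raise these bounds to $\hgt(\p/I)\le 2$ and
$\hgt\p\le i+1$, which are optimal. In particular, $\Ass H^i_I(M)$ is
finite over every local ring of dimension four. We also prove that
$\Supp H^i_I(M)$ is closed over every ring of dimension four and every
local ring of dimension five. This settles the two cases left open by
the counterexamples of Bhatt and Ma.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $R$ is a commutative Noetherian ring, $I$ is an ideal, and
$M$ is a finite (that is, finitely generated) $R$-module. The zero module
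has dimension $-\infty$. Following Hartshorne \cite{Ha}, a module $H$ is
\emph{$I$-cofinite} if $\Supp H\subseteq V(I)$ and every
$\Ext^j_R(R/I,H)$ is finite.

\subsection*{Previous results}

Bahmanpour and Quy \cite[Theorem 3.2]{BQ} proved that $H^i_I(M)$, and more
generally $\Ext^j_R(R/I,H^i_I(M))$, has only finitely many associated
primes $\p$ with $\hgt(\p/I)\le1$. They also proved that $H^i_I(M)$ has
only finitely many associated primes of height $i$
\cite[Theorem 3.6]{BQ}; compare \cite[Proposition 2.3]{Ma}.

For local $R$, the set $\Ass H^i_I(M)$ was known to be finite when
$\dim M\le3$ (Marley \cite{Ma}) and when $\dim R/I\le2$
(Bahmanpour--Naghipour \cite{BN}). Katzman \cite{Ka} gave a local
counterexample with $\dim R=5$ and $\dim R/I=4$. In the intermediate cases,
finiteness was known under additional hypotheses. For example, it holds if
$\dim R=4$ and $R$ has an isolated singularity \cite{Ma} or a factorial
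completion \cite{MV}. It also holds if $\dim R/I=3$, the ring $R$ is
unramified regular of dimension $d$, and $M$ is faithful and satisfies
$(S_{d-3})$ \cite{MV}. For the irrelevant ideal of a standard graded ring
essentially of finite type over a field, Brodmann \cite{Br} proved a
stability theorem for associated primes in codimension two.

The support of $H^i_I(M)$ was known to be closed when $\dim R\le3$, and when
$R$ is local of dimension at most $4$, by work of Marley and of
Huneke--Katz--Marley \cite{Ma,HKM}. Bhatt and Ma \cite{BM} recently
constructed nonclosed supports over rings of dimension $5$ and local rings of
dimension $6$. They single out rings of dimension $4$ and local rings of
dimension $5$ as the remaining cases \cite[Remark 1.4]{BM}.

\subsection*{New results}

None of the following statements needs a hypothesis of excellence, a
dualizing complex, or a restriction on the characteristic.

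\begin{mainthm}\label{A}
Let $i,j\ge0$, and let $N$ be a finite module with support in $V(I)$. Each of
the modules
\[
H^i_I(M),\qquad \Ext^j_R(N,H^i_I(M)),\qquad \Tor_j^R(N,H^i_I(M))
\]
has only finitely many associated primes $\p$ such that
\[
\dim (M/IM)_\p\le2\qquad\text{or}\qquad \dim M_\p\le i+1 .
\]
In particular, each has only finitely many associated primes with
$\hgt(\p/I)\le2$ or $\hgt\p\le i+1$.
\end{mainthm}

\begin{maincor}\label{B}
The set $\Ass H^i_I(M)$ is finite for all $i$ in each of these cases:
\begin{enumerate}
\item[(a)] $\dim M/IM\le2$ or $\dim M\le3$;
\item[(b)] $R$ is local, and $\dim M/IM\le3$ or $\dim M\le4$;
\item[(c)] $R$ is a factorial local ring of dimension at most $5$.
\end{enumerate}
\end{maincor}

Part (c) includes all finite modules over five-dimensional regular local
rings, a case left open in \cite{MV}. Those rings are also the subject of a
preprint of Boix \cite{Bo}, and we claim no priority for the regular case.

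\begin{mainthm}\label{C}
For every $i$, the set $\Supp H^i_I(M)$ has only finitely many minimal
elements $\p$ with $\dim M_\p\le4$. Hence $\Supp H^i_I(M)$ is closed if
$\dim M\le4$, or if $R$ is local and $\dim M\le5$.
\end{mainthm}

These results rest on the following theorem.

\begin{mainthm}\label{D}
Let $\q$ be a prime such that $\dim(M/IM)_\q\le1$ or $\dim M_\q\le i$. Then
there is $f\in R\setminus\q$ such that $H^i_I(M)_f$ is $IR_f$-cofinite.
\end{mainthm}

Under these hypotheses the stalk $H^i_I(M)_\q$ was known to be cofinite
\cite{DM,Yo}. What is new is cofiniteness on an open neighbourhood of $\q$.
The open set on which a local cohomology module is cofinite was studied by
Marley and Vassilev \cite{MV}, who bounded its complement in special cases
and used this to control associated primes.

\subsection*{The bounds are sharp}

Let $R$ be the localization at the origin of
\[
k[s,t,u,v,x,y]/\bigl(sx^2v^2-(s+t)xyuv+ty^2u^2\bigr),
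\]
and let $I=(u,v)$. Then $\dim R=5$, $\dim R/I=4$, and $\Ass H^2_I(R)$ is
infinite \cite{Ka}. Its nonmaximal members satisfy $\hgt(\p/I)\le3$ and
$\hgt\p\le4$. So no bound in Theorem \ref{A} or Corollary \ref{B}(b) can be
raised. Inverting a suitable variable gives the same for (a). Viewing $R$ as
a module over a six-dimensional regular local ring gives it for (c).

Theorem \ref{C} is sharp by \cite[Theorem 1.2]{BM}. Theorem \ref{D} is sharp
because $H^2_{(x,y)}(R)$ is not cofinite for $R=k[[x,y,u,v]]/(xu+yv)$
\cite{Ha}.

\subsection*{Outline}

Section \ref{s:near} contains an elementary principle: a submodule of a
cofinite module that is finite at $\q$ is finite on a neighbourhood of $\q$.
In Section \ref{s:top} we combine it with a local Bertini argument to prove
Theorem \ref{D} when $\dim M_\q\le i$. In Section \ref{s:one} we reduce the
other case of Theorem \ref{D} to this one by duality. Sections \ref{s:ass}
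and \ref{s:supp} treat associated primes and supports.

\section{Cofiniteness near a prime}\label{s:near}

A statement holds \emph{near} a prime $\q$ if it holds after replacing $R$ by
$R_f$ for some $f\notin\q$. We call this replacement \emph{shrinking}. We
often write $I$ for its extension to an $R$-algebra. We write $D^b_f(R)$ for
the derived category of complexes with bounded and finite cohomology. Over a
local ring, $(-)^\vee$ denotes the Matlis dual.

Call $X\in D^b(R)$ \emph{cofinite} if its cohomology is $I$-torsion and every
$\Ext^j_R(R/I,X)$ is finite. We use the following standard facts.

\begin{enumerate}
\item[(C1)] Cofinite complexes form a triangulated subcategory. It contains
$\RG_I(Y)$ for $Y\in D^b_f(R)$, since
$\RHom(R/I,\RG_I Y)=\RHom(R/I,Y)$. If all but one of the cohomology modules
of a cofinite complex are cofinite, so is the remaining one. If $H$ is the
lowest nonzero cohomology module of a cofinite complex, then $(0:_HI)$ is
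finite.

\item[(C2)] Cofiniteness is preserved by flat maps of Noetherian rings, and
it descends along faithfully flat ones. In particular it can be checked on an
affine open cover.

\item[(C3)] An $I$-torsion module $H$ is cofinite if and only if its Koszul
cohomology on generators of $I$ is finite. So for an $R/\fc$-module,
cofiniteness over $R$ and over $R/\fc$ agree. If $H$ is cofinite and $N$ is
finite with support in $V(I)$, then all $\Ext^j_R(N,H)$ and $\Tor_j^R(N,H)$
are finite \cite[Section 2]{Me}.

\item[(C4)] (Melkersson \cite[Corollary 3.4]{Me}.) Let $H$ be $I$-torsion and
$x\in I$. If $(0:_Hx)$ and $H/xH$ are cofinite, so is $H$.

\item[(C5)] (Porta--Shaul--Yekutieli \cite[Theorem 0.4]{PSY}.) If $R$ is
$I$-adically complete, every cofinite complex is isomorphic to $\RG_I(Y)$
for some $Y\in D^b_f(R)$.
\end{enumerate}

Applying (C1) to $\RG_I(M/\Gamma_IM)$ shows that
\begin{equation}\label{low}
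(0:_{H^i_I(M)}I)\ \text{is finite for } i=0,1 .
\end{equation}
We also use three facts about vanishing.

\begin{enumerate}
\item[(V1)] A proper ideal in a local ring of dimension $n$ is generated up
to radical by $n$ elements, and an equality of radicals at $\q$ holds near
$\q$. Hence, if $\dim M_\q\le n$, then near $\q$ the functors $H^j_I$ with
$j>n$ vanish on all $R/\Ann M$-modules.

\item[(V2)] (Hartshorne--Lichtenbaum \cite[8.2.1]{BS}.) Let $S$ be a complete
local ring of dimension at most $n$, and $I$ a proper ideal. Suppose that
$\dim S/(Q+I)>0$ for every prime $Q$ with $\dim S/Q=n$. Then $H^j_I$ vanishes
on all $S$-modules for $j\ge n$.

\item[(V3)] If $H^j_I(M)=0$ for all $j>c$, the same holds for all
$R/\Ann M$-modules \cite[Theorem 2.2]{DNT}. So $H^c_I$ is right exact on
these modules, and $H^c_I(M/\fc M)\cong H^c_I(M)/\fc H^c_I(M)$ for every
ideal $\fc$.
\end{enumerate}

\begin{lemma}\label{spread}
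Let $H$ be an $I$-torsion module such that $(0:_HI)$ is finite near $\q$, and
let $C\subseteq H$ be a submodule. If $C_\q$ is finite over $R_\q$, then $C$
is finite near $\q$. If $C_\q=0$, then $C=0$ near $\q$.
\end{lemma}

\begin{proof}
After shrinking, $(0:_HI)$ is finite, so $\Ass H=\Ass(0:_HI)$ is a finite
set. Shrink again so that all its members lie in $\q$. Then $H\to H_\q$ is
injective, which gives the second assertion.

If $C_\q$ is finite, then $I^tC_\q=0$ for some $t$, so
$C\subseteq(0:_HI^t)$. The modules $(0:_HI^t)$ are finite by induction on
$t$, because $(0:_HI^{t+1})/(0:_HI^t)$ embeds in
$\Hom_R(I^t/I^{t+1},(0:_HI))$.
\end{proof}

Call an $R$-module $H$ \emph{punctual at $\q$} if
$\Supp_{R_\q}H_\q\subseteq\{\q R_\q\}$.

\begin{lemma}\label{punctual}
Let $X$ be a cofinite complex whose cohomology modules are all punctual at
$\q$. Then they are all cofinite near $\q$.
\end{lemma}

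\begin{proof}
We may assume $I\subseteq\q$. Put $L^j=H^j(X)_\q$. We first check that each
$L^j$ is Artinian and that $(L^j)^\vee/I(L^j)^\vee$ has finite length. Let $L$
be the lowest nonzero $L^j$. By (C1), $(0:_LI)$ has finite length. So $L$ has
finite socle and is Artinian, and $L^\vee/IL^\vee$ has finite length. By
Matlis duality all $\Ext^k_{R_\q}(R_\q/IR_\q,L)$ have finite length, so $L$ is
cofinite over $R_\q$. Now truncate $X_\q$ and repeat.

We induct on $d=\max_j\dim (L^j)^\vee$, with dimensions taken over
$\widehat{R_\q}$. Suppose $d\le0$, so that all $L^j$ have finite length. By
(C1) and Lemma \ref{spread}, the lowest nonzero cohomology module of $X$ is
finite near $\q$. Shrinking, truncating and repeating gives the same for all
$H^j(X)$.

Suppose $d>0$. No nonmaximal associated prime of any $(L^j)^\vee$ contains
$I$. Choose $x\in I$ outside these finitely many primes. Then $L^j/xL^j$ has
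finite length, and $(0:_{L^j}x)^\vee$ has dimension less than $d$. Let $X'$
be the cone of $x\colon X\to X$. There are exact sequences
\[
0\to H^j(X)/xH^j(X)\to H^j(X')\to(0:_{H^{j+1}(X)}x)\to0 .
\]
By induction the middle terms are cofinite near $\q$. By Lemma \ref{spread}
the left terms are finite near $\q$. Hence the right terms are cofinite near
$\q$, and (C4) finishes the proof.
\end{proof}

Applying the lemma to a two-term complex gives the following.

\begin{corollary}\label{coker}
If $H$ and $H'$ are cofinite near $\q$ and punctual at $\q$, then the
cokernel of any map $H\to H'$ is cofinite near $\q$.\qed
\end{corollary}

\section{The top local cohomology module}\label{s:top}

\begin{theorem}\label{top}
Let $n\ge0$. If $\dim M_\q\le n$, then $H^n_I(M)$ is cofinite near $\q$.
\end{theorem}

We will cut by a generic element of $I$. Write $I=(a_1,\dots,a_r)$, let
$T=(T_1,\dots,T_r)$ be indeterminates, and put
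\[
\xi=a_1T_1+\dots+a_rT_r .
\]
After inverting $a_i$, the element $\xi$ is a polynomial in $T_i$ with unit
leading coefficient. Therefore, for every module $N$,
\begin{equation}\label{generic}
\text{the kernel of $\xi$ on $N[T]$ is $I$-torsion.}
\end{equation}
For a local ring $(A,\m)$, write $A(T)=A[T]_{\m A[T]}$. The next lemma is a
local Bertini statement in the spirit of \cite{Fl}.

\begin{lemma}\label{bertini}
Let $A$ be a complete local domain of dimension $n\ge3$, and let
$I=(a_1,\dots,a_r)$ be a nonzero ideal with $\dim A/I>0$. Let $S$ be the
completion of $A(T)$. Then $\dim S/(Q+IS)>0$ for every minimal prime $Q$ of
$\xi S$.
\end{lemma}

\begin{proof}
The normalization $\bar A$ of $A$ is a complete local domain, finite over
$A$. The completion of $\bar A(T)$ is $\bar S=\bar A\otimes_AS$, a finite
extension of $S$. Every minimal prime of $\xi S$ is the contraction of a
minimal prime of $\xi\bar S$, and nonmaximal primes contract to nonmaximal
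primes. So we may assume that $A$ is normal. Then $A(T)$ is excellent and
normal, so $S$ is a normal domain of dimension $n$.

If $Q$ is the only minimal prime of $\xi S$, then $Q\subseteq\sqrt{IS}$, and
we are done because $\dim S/IS=\dim A/I>0$.

Suppose there are others. Since $S$ is a complete local domain of dimension
at least $3$, the punctured spectrum of $S/\xi S$ is connected, by
Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2}. So some
nonmaximal prime $\mathfrak P$ contains both $Q$ and another minimal prime of
$\xi S$. It suffices to show that $I\subseteq\mathfrak P$.

Assume that $a_i\notin\mathfrak P$. The ring $(A[T]/(\xi))_{a_i}$ is a
polynomial ring over $A_{a_i}$, so it is normal. The map
$A(T)/(\xi)\to S/\xi S$ is regular by excellence. Hence
$(S/\xi S)_{\mathfrak P}$ is a normal local ring. This is impossible, since
it has at least two minimal primes.
\end{proof}

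\begin{proof}[Proof of Theorem \ref{top}]
We induct on $n$, for all rings at once. We may assume
$\q\supseteq I+\Ann M$. The cases $n\le1$ follow from (V1) and (C1), since
$H^0_I(M)$ is finite. Let $n\ge2$.

\smallskip\noindent\emph{Reductions.}
By (C3) we may replace $R$ by $R/\Ann M$, so that $\dim R_\q\le n$. By (V1),
the functor $H^n_I$ is right exact near $\q$. Thus $H^n_I(M)$ is the cokernel
of a map between finite direct sums of copies of $H:=H^n_I(R)$. The module $H$
is punctual at $\q$ by Grothendieck's vanishing theorem. By Corollary
\ref{coker}, it suffices to prove that $H$ is cofinite near $\q$.

Replacing $R$ by $R/\Gamma_I(R)$ does not change $H$. If afterwards
$\dim R_\q<n$, then $H=0$ near $\q$ by (V1). So we may assume that
$\dim R_\q=n$ and that $I$ contains a nonzerodivisor.

Let $(A,\m)$ be the completion of $R_\q$. No associated prime of $A$ contains
$I$. Fix a minimal primary decomposition of $0$ in $A$. Let $\fa$ be the
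intersection of the components whose radical $P$ satisfies
\[
\dim A/P=n\quad\text{and}\quad\sqrt{P+IA}=\m .
\]
Let $\fb$ be the intersection of the other components. An empty intersection
is $A$. Then $\fa\fb=0$, the module $A/(\fa+IA)$ has finite length, and
$\dim A/(\fa+\fb)<n$.

\smallskip\noindent\emph{The case $n=2$.}
Only finitely many nonmaximal primes of $A$ contain $\fa+\fb$, and none of
them contains $I$. Choose a nonzerodivisor $x\in I$ of $R$ outside all of
them. By (V1) for $R/xR$, after shrinking there is $y\in I$ with
$\sqrt{(x,y)}=\sqrt I$.

Put $U=\Spec R\setminus V(I)$ and $\Omega=(R/xR)_y$. Let $B\subseteq\Omega$
be the image of the ring homomorphism $\Gamma(U,\mathcal O)\to\Omega$. Since
$H=H^1(U,\mathcal O)$, multiplication by $x$ on $\mathcal O_U$ gives an exact
sequence
\begin{equation}\label{surface}
0\to\Omega/B\to H\xrightarrow{\ x\ }H\to0 .
\end{equation}

We describe $B$ after the flat base change $R\to A$, which we indicate by a
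subscript $A$. By the choice of $x$, the ideal $\fa+\fb$ generates the unit
ideal of $\Omega_A$. Since $\fa\fb=0$, we have $\fa\Omega_A=e\Omega_A$ for an
idempotent $e$. The ideal $\fa$ is an $A/\fb$-module, so $H^2_I(\fa)=0$ by
(V2). Hence $\Gamma(U_A,\tilde\fa)\to(\fa/x\fa)_y$ is surjective, and
therefore
\[
e\Omega_A\subseteq B_A .
\]
The quotient $B_A/e\Omega_A$ lies in the image of
$\Gamma(U_A,\widetilde{A/\fa})\to\Omega_A/\fa\Omega_A$. All associated primes
of $A/\fa$ have dimension two. So $H^1_I(A/\fa)=H^1_\m(A/\fa)$ has finite
length by local duality, and $\Gamma(U_A,\widetilde{A/\fa})$ is a finite
$A$-module. Thus $B_A/e\Omega_A$ is finite. It follows that $B_A$ is generated
as an $A$-algebra by $e/y$ and finitely many other elements. Also $B_A/yB_A$
is a finite $A$-module, since $e\Omega_A\subseteq yB_A$.

By faithful flatness of $R_\q\to A$, there is a finitely generated
$R$-subalgebra $B'\subseteq B$ with $B'_\q=B_\q$, and $(B'/yB')_\q$ is a
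finite $R_\q$-module. Integral equations for the algebra generators of
$B'/yB'$ hold near $\q$, so $B'/yB'$ is a finite module near $\q$.

On the $I$-torsion module $\Omega/B'$, multiplication by $y$ is surjective
with kernel isomorphic to $B'/yB'$. By (C4), $\Omega/B'$ is cofinite near
$\q$. Its submodule $B/B'$ vanishes at $\q$, hence near $\q$ by Lemma
\ref{spread}. So $\Omega/B$ is cofinite near $\q$. By \eqref{surface} and
(C4), so is $H$.

\smallskip\noindent\emph{The case $n\ge3$.}
Put $R'=R[T]$, $\q'=\q R'$ and $H'=H^n_I(R')=H\otimes_RR'$. It suffices to
show that $H'$ is cofinite near $\q'$. Indeed, if $F\in R'\setminus\q'$ and
$f\notin\q$ is a coefficient of $F$, then $R_f\to R_f[T]_F$ is faithfully
flat, and (C2) applies.

By \eqref{generic}, $\xi$ is a nonzerodivisor of $R'$. So
$\dim(R'/\xi R')_{\q'}=n-1$. By induction $H^{n-1}_I(R'/\xi R')$ is cofinite
near $\q'$, and by (V1) we have $H^n_I(R'/\xi R')=0$ near $\q'$. Near $\q'$
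we therefore have an exact sequence
\[
0\to C\to H^{n-1}_I(R'/\xi R')\to H'\xrightarrow{\ \xi\ }H'\to0,
\]
where $C$ is the image of $H^{n-1}_I(R')$. By Lemma \ref{spread} and (C4), it
is enough to prove that $C_{\q'}$ has finite length.

Let $S$ be the completion of $R'_{\q'}$, which is also the completion of
$A(T)$. We must show that the map
\begin{equation}\label{map}
H^{n-1}_I(S)\to H^{n-1}_I(S/\xi S)
\end{equation}
has image of finite length.

Let $Q\supseteq(\fb,\xi)S$ be a prime with $\dim S/Q=n-1$. It contains the
radical $P$ of one of the primary components defining $\fb$. Since
$I\not\subseteq P$, the element $\xi$ is a nonzerodivisor on $S/PS$. Hence
$\dim A/P=\dim S/PS=n$, and $Q$ is minimal over $(P,\xi)S$. By the definition
of $\fb$, we have $\dim A/(P+IA)>0$. Lemma \ref{bertini} for $A/P$ now gives
$\dim S/(Q+IS)>0$. By (V2), $H^{n-1}_I$ vanishes on all
$S/(\fb,\xi)S$-modules.

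The kernel of $S/\xi S\to S/(\fa,\xi)S$ is such a module. So
$H^{n-1}_I(S/\xi S)$ embeds in $H^{n-1}_I(S/(\fa,\xi)S)$. The composite of
\eqref{map} with this embedding factors through
\[
H^{n-1}_I(S/\fa S)/\xi H^{n-1}_I(S/\fa S)=(L\otimes_AS)/\xi(L\otimes_AS),
\qquad L:=H^{n-1}_\m(A/\fa).
\]
The map $A\to S$ is flat and $\m S$ is the maximal ideal of $S$. Hence
$L\otimes_AS$ is the Matlis dual of the finite $S$-module
$L^\vee\otimes_AS$. The displayed module is therefore dual to the kernel of
$\xi$ on $L^\vee\otimes_AS$. This kernel is finite, is killed by $\fa$, and is
$I$-torsion by \eqref{generic}. So it has finite length, as required.
\end{proof}

\section{Primes of height one over $I$}\label{s:one}

\begin{theorem}\label{one}
If $\dim(M/IM)_\q\le1$, then every $H^i_I(M)$ is cofinite near $\q$.
\end{theorem}

The proof uses duality, as in Hartshorne's treatment of one-dimensional
primes \cite{Ha}. Since $R_\q$ need not have a dualizing complex, we first
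construct one after shrinking and completing. For related results, see
\cite{Ly} on lifting dualizing complexes and \cite{HY} on generic local
duality.

\begin{lemma}\label{dualizing}
Let $\q$ be a prime such that $R$ is $\q$-adically complete and every
$\q^t/\q^{t+1}$ is free over $R/\q$. Then there is $\omega\in D^b_f(R)$ such
that $\omega_\q$ is a normalized dualizing complex for $R_\q$.
\end{lemma}

\begin{proof}
Put $R_t=R/\q^t$. We construct $R_t$-modules $E_t$, with
$R_1=E_1\subseteq E_2\subseteq\cdots$, such that
\[
(0:_{E_{t+1}}\q^t)=E_t\qquad\text{and}\qquad
\Ext^i_{R_t}(R_1,E_t)=0\quad(i>0).
\]
Suppose $E_1,\dots,E_t$ are given. Put $\Lambda=R_{t+1}$ and
$J=\q^t/\q^{t+1}$. For a $\Lambda$-module $W$ there is a spectral sequence
\begin{equation}\label{change}
\Ext^a_{R_t}\bigl(R_1,\Ext^b_\Lambda(R_t,W)\bigr)\Longrightarrow
\Ext^{a+b}_\Lambda(R_1,W).
\end{equation}
We have $\Ext^1_\Lambda(R_t,E_t)=\Hom(J,E_t)=\Hom(J,R_1)$, a free
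$R_1$-module of some finite rank $s$. The five-term sequence of
\eqref{change} for $W=E_t$ shows that the pullback map
$\Ext^1_\Lambda(R_1,E_t)\to\Ext^1_\Lambda(R_t,E_t)$ is bijective. A basis of
$\Ext^1_\Lambda(R_1,E_t)$ therefore defines an extension of $\Lambda$-modules
\[
0\to E_t\to E_{t+1}\to R_1^s\to0
\]
whose connecting map
$\Hom(R_t,R_1^s)\to\Ext^1_\Lambda(R_t,E_t)=\Hom(J,E_t)$ is bijective.

This map sends the class of $z\in E_{t+1}$ to the homomorphism
$c\mapsto cz$. Its injectivity gives $(0:_{E_{t+1}}J)=E_t$. Since $J^2=0$, we
get $\Hom(J,E_{t+1})=\Hom(J,E_t)$. Its surjectivity then gives
$\Ext^1_\Lambda(R_t,E_{t+1})=0$.

Suppose that $\Ext^b_\Lambda(R_t,E_{t+1})=0$ for $1\le b\le i$. Then
\eqref{change} gives $\Ext^i_\Lambda(R_1,E_{t+1})=0$. As $J$ is free over
$R_1$, it follows that
\[
\Ext^{i+1}_\Lambda(R_t,E_{t+1})\cong\Ext^i_\Lambda(J,E_{t+1})=0 .
\]
By induction on $i$, the module $E_{t+1}$ has the required properties.

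Let $E=\bigcup_tE_t$. Then $(0:_E\q^t)=E_t$, and in particular
$\Hom_R(R_1,E)=R_1$. The minimal injective resolution of $E$ consists of
$\q$-torsion modules. So for $i>0$, any class in $\Ext^i_R(R_1,E)$ is
represented by a Yoneda extension of $\q$-torsion modules. Choosing finite
submodules from right to left gives an exact subcomplex that ends in $R_1$ and
is killed by some $\q^t$. Hence the class comes from
$\Ext^i_{R_t}(R_1,E_t)=0$. This proves $\RHom_R(R/\q,E)\cong R/\q$.

By (C5) for the ideal $\q$, we have $E\cong\RG_\q(\omega)$ with
$\omega\in D^b_f(R)$. Then $\RHom_R(R/\q,\omega)\cong R/\q$. Localizing gives
$\RHom_{R_\q}(k(\q),\omega_\q)\cong k(\q)$. This characterizes normalized
dualizing complexes \cite[V.3.4]{RD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
We may assume $\q\supseteq I+\Ann M$. Replacing $R$ by $R/\Ann M$, we have
$\hgt(\q/I)\le1$. If $\q$ is minimal over $I$, apply Lemma \ref{punctual} to
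$\RG_I(M)$. So let $\hgt(\q/I)=1$, and let $P_1,\dots,P_m$ be the minimal
primes of $I$ contained in $\q$. We use the following observation.
\begin{itemize}
\item[$(*)$] A closed subset of $V(I)$ that contains none of the $P_l$ is
contained in $V(\q)$ near $\q$.
\end{itemize}
Indeed, an irreducible component of such a set that passes through $\q$ must
have generic point $\q$.

\smallskip\noindent\emph{Step 1. We may assume that there is
$\omega\in D^b_f(R)$ with $\omega_\q$ a normalized dualizing complex.}

By generic freeness \cite[Theorem 14.4]{Ei}, we may shrink so that all
$\q^t/\q^{t+1}$ are free over $R/\q$. Let $R^*$ be the $\q$-adic completion,
and put $\q^*=\q R^*$. Then $\hgt(\q^*/IR^*)=1$, and Lemma \ref{dualizing}
applies to $R^*$. Let $H=H^i_I(M)$, and suppose that $H\otimes_RR^*_h$ is
cofinite for some $h\in R^*\setminus\q^*$. We must show that $H$ is cofinite
near $\q$.

By Lemma \ref{punctual}, $H$ is cofinite near each $P_l$. The set of primes
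near which $H$ is cofinite is open. So by $(*)$ there is $f\notin\q$ such that
$H$ is cofinite near every point of $D(f)\setminus V(\q)$. We may arrange that
the image of $f$ in $R/\q=R^*/\q^*$ is a multiple of the image of $h$. Write
$\q=(g_1,\dots,g_v)$. The map
\[
R_f\longrightarrow R^*_{fh}\times R_{fg_1}\times\dots\times R_{fg_v}
\]
is faithfully flat, and $H$ becomes cofinite over the target. By (C2), $H_f$
is cofinite.

\smallskip
From now on we fix $\omega$, and we no longer need completeness. For a finite
module $N$, put
\[
F^j(N)=H^j_I\bigl(\RHom_R(N,\omega)\bigr),\qquad
K^b(N)=\Ext^{-b}_R(N,\omega)\quad(b\ge0).
\]
The $F^j$ form a contravariant cohomological functor, and the $K^b(N)$ are
finite.

\smallskip\noindent\emph{Step 2. For each $j\ne-1,0$, the module $F^j(N)$
vanishes near $\q$. The module $F^0(N)$ is punctual at $\q$. If $F^0(N)$ is
cofinite near $\q$, so is $F^{-1}(N)$.}

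Fix any $k\ge0$ and put $Y=\tau^{\le k}\RHom_R(N,\omega)\in D^b_f(R)$. Then
$Y_\q=\RHom_{R_\q}(N_\q,\omega_\q)$, and $H^j_I(Y)=F^j(N)$ for $j\le k$.

The complex $\RG_{P_l}(\omega_{P_l})$ is an injective module placed in degree
$-1$. So $H^j_I(Y)_{P_l}=0$ for $j\ne-1$. By Lemmas \ref{punctual} and
\ref{spread}, these modules $H^j_I(Y)$ vanish near each $P_l$. Applying $(*)$
to the closures of their supports, we find that $H^j_I(Y)$ is $\q$-torsion
near $\q$ for $j\ne-1$.

Likewise, $\RG_\q(\omega_\q)$ is an injective module in degree $0$. So
$H^j_\q(Y)_\q=0$ for $j\ne0$. The same two lemmas, applied to the ideal $\q$,
give $H^j_\q(Y)=0$ near $\q$ for $j\ne0$.

After shrinking, choose $g$ with $\sqrt{I+(g)}=\q$. The exact sequences
\[
H^j_\q(Y)\to H^j_I(Y)\to H^j_I(Y)_g
\]
show that $H^j_I(Y)=0$ near $\q$ for $j\ne-1,0$. As $k$ was arbitrary, the
first two assertions follow. The third follows from (C1) applied to
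$\RG_I(Y)$.

\smallskip\noindent\emph{Step 3. For each finite module $N$ and each
$i\ge0$, there is near $\q$ an exact sequence}
\begin{equation}\label{ses}
0\to F^0(K^i(N))\to H^i_I(N)\to F^{-1}(K^{i+1}(N))\to0 .
\end{equation}

Put $Z=\tau^{\le0}\RHom_R(N,\omega)$. The biduality map
$N\to\RHom_R(Z,\omega)$ is an isomorphism at $\q$. Its cone is bounded below
and has finite cohomology modules, so near $\q$ the cone has no cohomology in
degrees $\le i$. Thus $H^i_I(N)\cong H^i_I(\RHom_R(Z,\omega))$ near $\q$. Now
consider the spectral sequence
\[
E_2^{a,b}=F^a(K^b(N))\Longrightarrow H^{a+b}_I(\RHom_R(Z,\omega)).
\]
It has finitely many nonzero rows. By Step 2, after shrinking, its nonzero
terms of total degree $i-1$, $i$ and $i+1$ all lie in the columns $a=-1,0$.
This gives \eqref{ses}.

\smallskip\noindent\emph{Step 4. For every finite module $N$, the module
$F^0(N)$ is cofinite near $\q$.}

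For an ideal $\fc\subseteq\q$, put $d=\dim(R/\fc)_\q$ and
$K_\fc=K^d(R/\fc)$. Since $K^{d+1}(R/\fc)=0$ near $\q$, the sequence
\eqref{ses} gives
\[
F^0(K_\fc)\cong H^d_I(R/\fc)\quad\text{near }\q .
\]
This module is cofinite near $\q$ by Theorem \ref{top}.

Every finite $R_\q$-module $W$ embeds in a finite direct sum of modules
$(K_\fc)_\q$. To see this, we may assume by primary decomposition that $W$ has
a single associated prime $PR_\q$. Take $\fc=\Ann_RW$. Then $(K_\fc)_P$ is the
injective hull of the residue field of the Artinian ring $(R/\fc)_P$. So $W_P$
embeds in $(K_\fc)_P^s$ for some $s$. Clearing denominators gives a map
$W\to(K_\fc)_\q^s$ that is injective at $P$, hence injective.

Apply this twice and shrink. We obtain an exact sequence
$0\to N\to N^0\to N^1$, where $N^0$ and $N^1$ are finite direct sums of
modules $K_\fc$. By Step 2, $F^1$ vanishes near $\q$ on the cokernels of
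$N\to N^0$ and $N^0\to N^1$. Hence
\[
F^0(N^1)\to F^0(N^0)\to F^0(N)\to0
\]
is exact near $\q$. The first two terms are cofinite near $\q$ and punctual
at $\q$. Corollary \ref{coker} proves Step 4.

\smallskip
By Steps 2 and 4, the outer terms of \eqref{ses} for $N=M$ are cofinite near
$\q$. Hence so is $H^i_I(M)$.
\end{proof}

Theorems \ref{top} and \ref{one} together prove Theorem \ref{D}.

\section{Associated primes}\label{s:ass}

\begin{proof}[Proof of Theorem \ref{A}]
Put $H=H^i_I(M)$. Since $\Ass H=\Ass\Hom_R(R/I,H)$, it suffices to treat
$G=\Ext^j_R(N,H)$ and $G=\Tor^R_j(N,H)$.

Let $W$ be the open set of primes near which $H$ is cofinite. It is covered
by finitely many sets $D(f)$ with $H_f$ cofinite. By (C3), each such $G_f$ is
finite. So $W\cap\Ass G$ is finite.

The complement $Z$ of $W$ is a closed subset of $\Supp M/IM$. By Theorem
\ref{D}, every $\q\in Z$ satisfies
\[
\dim(M/IM)_\q\ge2\quad\text{and}\quad\dim M_\q\ge i+1 .
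\]
Both dimensions increase strictly along strict inclusions of primes in $Z$.
Hence any $\p\in Z$ with $\dim(M/IM)_\p\le2$ or $\dim M_\p\le i+1$ is a
minimal element of $Z$. The closed set $Z$ has only finitely many minimal
elements.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
By \eqref{low} we may assume $i\ge2$. In case (a), every associated prime
satisfies one of the two inequalities of Theorem \ref{A}. In case (b), every
nonmaximal one does.

In case (c), we may assume $I\ne0$. Write $I=fJ$, where $J=R$ or
$\hgt J\ge2$. Then $\Spec R\setminus V(I)=\Spec R_f\setminus V(JR_f)$. So
$H^i_I(M)\cong H^i_J(M)_f$ for $i\ge2$. Since $\dim R/J\le3$, part (b) applies
to $H^i_J(M)$.
\end{proof}

\section{Supports}\label{s:supp}

\begin{theorem}\label{vanish}
If $\dim M_\q\le3$ and $H^i_I(M)_\q=0$, then $H^i_I(M)=0$ near $\q$.
\end{theorem}

\begin{proof}
For $i\le1$, use \eqref{low} and Lemma \ref{spread}. For $i\ge3$, use Theorem
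\ref{top} and Lemma \ref{spread}. So let $i=2$, and assume
$\q\supseteq I+\Ann M$.

\smallskip\noindent\emph{Step 1. We may assume that $H^3_I(M)$ is killed by an
ideal $\fa$ such that $R/(\fa+I)$ is punctual at $\q$.}

By Theorem \ref{top}, we may shrink so that $H^3_I(M)$ is cofinite. Now
replace $R$ by its $I$-adic completion. This does not change the space $V(I)$,
the supports of the modules $H^j_I(M)$ in it, or $\dim M_\q$. By (C5),
$H^3_I(M)\cong\RG_I(Y)$ for some $Y\in D^b_f(R)$.

Let $\fa$ be the annihilator of the finite module $\Hom_{D(R)}(Y,Y)$. Then
$\fa$ kills $H^3_I(M)$, and $V(\fa)=\Supp Y$. If $\p\supseteq I$ and
$Y_\p\ne0$, then $\RG_\p(Y_\p)\ne0$, and so $\RG_I(Y)_\p\neq0$. Thus
$V(\fa+I)=\Supp H^3_I(M)$. Finally, $H^3_I(M)$ is punctual at $\q$ by
Grothendieck's vanishing theorem.

\smallskip
Put $M'=\Gamma_\fa(M)$ and $N=M/M'$. Replacing $\fa$ by a power, we may assume
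$\fa M'=0$. Choose $h\in\fa$ that is a nonzerodivisor on $N$.

\smallskip\noindent\emph{Step 2. We have $H^j_I(N)_\q=0$ for all $j\ge2$.}

For this step we make the base change to the completion $(A,\m)$ of $R_\q$,
and keep the same notation. The module $H^3_I(N)$ is a quotient of
$H^3_I(M)$, so $h$ kills it. But $h$ also acts surjectively on it, since
$\dim N/hN\le2$. So $H^3_I(N)=0$.

Since $H^2_I(M)=0$ over $A$, the module $H^2_I(N)$ embeds in $H^3_I(M')$. It
is therefore killed by $\fa$. By (V3) and Step 1, for every $t\ge1$ we have
\begin{equation}\label{const}
H^2_I(N)\cong H^2_I(N/\fa^tN)=H^2_\m(N/\fa^tN).
\end{equation}
Suppose this module is nonzero. Then $\dim N/\fa N=2$. Choose
$P\in\Supp N/\fa N$ with $\dim A/P=2$. By local duality,
\[
\operatorname{length}_{A_P}\bigl(H^2_\m(N/\fa^tN)^\vee\bigr)_P
=\operatorname{length}_{A_P}(N/\fa^tN)_P<\infty .
\]
By \eqref{const}, this length does not depend on $t$. So
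$\fa N_P=\fa^2N_P$, and $\fa N_P=0$ by Nakayama's lemma. This is impossible,
since $h\in\fa$ is a nonzerodivisor on $N_P\ne0$.

\smallskip\noindent\emph{Step 3. We have $H^j_I(N)=0$ near $\q$ for all
$j\ge2$.}

This is the openness of affineness; compare \cite{HKM}. Put
$U=\Spec(R/\Ann N)\setminus V(I)$. By Step 2, (V3) and Serre's criterion, the
base change of $U$ to $R_\q$ is affine. Now $U$ is affine exactly when $I$
generates the unit ideal of $\Gamma(U,\mathcal O_U)$, and the same holds after
any localization of $R$. Such a relation at $\q$ holds near $\q$. So $U$ is
affine after shrinking, which proves Step 3.

\smallskip\noindent\emph{Step 4. Conclusion.}

After shrinking, Step 3 gives an exact sequence
$H^1_I(N)\to H^2_I(M')\to H^2_I(M)\to0$. Its middle term is killed by $\fa$.
By (V3), $H^1_I(N)/\fa H^1_I(N)\cong H^1_I(N/\fa N)$. So we obtain an exact
sequence
\[
H^1_I(N/\fa N)\to H^2_I(M')\to H^2_I(M)\to0 .
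\]
Both $N/\fa N$ and $M'$ are killed by $\fa$. By Step 1, all their local
cohomology modules with respect to $I$ are punctual at $\q$. By Lemma
\ref{punctual} these modules are cofinite near $\q$. By Corollary
\ref{coker}, $H^2_I(M)$ is cofinite near $\q$. It vanishes at $\q$, so it
vanishes near $\q$ by Lemma \ref{spread}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\Sigma=\Supp H^i_I(M)$, and let $Z\subseteq\Supp M$ be its closure. By
Theorem \ref{vanish}, every $\q\in Z$ with $\dim M_\q\le3$ lies in $\Sigma$.

Let $\p$ be minimal in $\Sigma$ with $\dim M_\p\le4$. A prime
$\q\subsetneq\p$ in $Z$ would satisfy $\dim M_\q\le3$. It would then lie in
$\Sigma$, contrary to the minimality of $\p$. So $\p$ is one of the finitely
many minimal elements of $Z$.

If $\dim M\le4$, this accounts for all minimal elements of $\Sigma$. If $R$ is
local and $\dim M\le5$, it accounts for all of them except possibly the
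maximal ideal. In both cases $\Sigma$ has finitely many minimal elements and
is stable under specialization, so it is closed.
\end{proof}

\end{document}
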